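\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{quest*}{Question}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\s{\mathbf s}
\newcommand\calC{\mathcal C}
\newcommand\calG{\mathcal G}
\newcommand\calN{\mathcal N}
\newcommand\calO{\mathcal O}
\newcommand\calX{\mathcal X}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\tail{tail}
\DeclareMathOperator\dust{dust}

\title{Spectrum of the conjugate kernel of deep ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a fully connected ReLU network of width $n$ and depth $tn$ with independent Gaussian weights. We find the limiting spectrum of its conjugate kernel when the number of inputs grows with $n$ at an arbitrary rate. If the leading eigenvalue is normalized to $1$ and the others are multiplied by $n^2$, the latter converge in $\ell^1$ to a continuous process $\Lambda(t)$. This process does not depend on the data distribution, the input dimension or the sample size.

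At $t=0$ the mass of the limiting spectrum is spread over infinitely many infinitesimal eigenvalues. We show that at all positive times it is carried by the eigenvalues $\Lambda_k(t)$, and that these obey the power law $\Lambda_k(t)=k^{-2+o(1)}$. As a consequence, the rescaled hidden representation of the data converges to a universal random metric measure space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A fully connected ReLU network of width $n$, with the standard initialization of \cite{HZRS15}, is the sequence of random maps
\begin{equation}\label{network}
h_0(x)=x\in\R^d,\qquad h_\ell(x)=\sqrt{2/n}\,\big(W_\ell\, h_{\ell-1}(x)\big)_+\in\R^n,\qquad \ell\geq1.
\end{equation}
Here the matrices $W_\ell$ have independent standard Gaussian entries and the positive part is taken coordinatewise. Given a distribution $\mu$ of inputs, put
$$
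K_\ell=\int h_\ell(x)h_\ell(x)^{\top}\mu(dx).
$$
The non-zero eigenvalues of $K_\ell$ are those of the \emph{conjugate kernel} $\langle h_\ell(x),h_\ell(x')\rangle$ acting on $L^2(\mu)$. If $\mu$ is uniform on $m$ inputs, they are the eigenvalues of the $m\times m$ Gram matrix of the features divided by $m$. This kernel is the conditional covariance of the output of the network, and its spectrum governs regression on the last layer.

At fixed depth the spectrum is well understood. When $m$ is proportional to $n$, the limiting eigenvalue distribution was found in \cite{PW17}, \cite{BP21}, \cite{FW20} and the outliers were described in \cite{WWF24}. The work \cite{PXZ26} studies how a power law in the spectrum of the data passes through a layer of random features.

A different regime appears when the depth is proportional to the width, because the fluctuations of individual layers then add up to a quantity of order one \cite{HN20}. For linear networks this is the critical regime for products of random matrices, see \cite{ABK19}, \cite{LWW23}, \cite{Ahn23}. For nonlinear networks, Li, Nica and Roy \cite{LNR22} obtained a diffusion limit for the Gram matrix of a fixed number of inputs, under the assumption that the activation function tends to the identity as $n\to\infty$. The spectrum of that diffusion for large $m$ was studied in \cite{LDNR26}, in the linear case and at times of order $1/m$.

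For the ReLU network \eqref{network} itself all inputs become nearly parallel, and the kernel is close to having rank one. Jakub and Nica \cite{JN24} computed the effect of one layer on the angle between two inputs, and Li and Nica \cite{LN24} derived a stochastic equation, singular at $t=0$, for the rescaled correlation of two inputs. Much less is known about several inputs, see the discussion in \cite[Section 4.4]{Cel26}. In particular, to our knowledge, the spectrum of $K_\ell$ has not been determined when the depth is proportional to the width and the number of inputs tends to infinity. This is the problem solved in the present work.

\subsection{Main results} We let the input dimension $d=d_n$ and the distribution $\mu=\mu_n$ depend on $n$. The maps $h_\ell$ are positively homogeneous, so replacing $\mu$ by the radial projection of $|x|^2\mu(dx)$, normalized to have mass $1$, only multiplies $K_\ell$ by a constant. We therefore assume that $\mu_n$ is a probability measure on the unit sphere. Our only condition on the data is
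\begin{equation}\label{data}
n|x-x'|\to\infty\quad\text{in probability, for independent $x,x'$ with law $\mu_n$.}
\end{equation}
It holds for any fixed non-atomic measure, and for any sequence converging weakly to such a measure. It also holds for the uniform measure on $m_n\to\infty$ points whose mutual distances are bounded below, in any dimension. No relation between $m_n$, $d_n$ and $n$ is required.

\begin{theo*}[Theorem \ref{kernel-result}]
There is a continuous $\ell^1$-valued process $\Lambda(t)=(\Lambda_1(t)\geq\Lambda_2(t)\geq\dots)$, $t>0$, such that for all data satisfying \eqref{data}
$$
\frac{n^2}{\lambda_1(K_{\lfloor tn\rfloor})}\Big(\lambda_2(K_{\lfloor tn\rfloor}),\lambda_3(K_{\lfloor tn\rfloor}),\dots\Big)\Rightarrow\Lambda(t)
$$
as $\ell^1$-valued processes on compact subintervals of $(0,\infty)$.
\end{theo*}

The process $\Lambda$ is constructed from an explicit consistent family of finite-dimensional diffusions. Our second result gives its rate of decay.

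\begin{theo*}[Theorems \ref{upper-result} and \ref{lower-result}]
For any $0<a<b$ there is a constant $C$ such that almost surely, for all sufficiently large $k$ and all $t\in[a,b]$,
$$
k^{-2}e^{-C\sqrt{\log k}}\leq\Lambda_k(t)\leq Ck^{-2}\log^3k.
$$
\end{theo*}

Thus a sufficiently deep random network produces a power-law spectrum with exponent $2$, whatever the spectrum of the data. The exponent results from two competing effects. The random weights push the $k$-th eigenvalue down at a rate of order $k$, while the kink of the ReLU function keeps creating new directions.

The geometry of the representation has a universal limit as well. Let $u_\ell(x)=h_\ell(x)/|h_\ell(x)|$.

\begin{theo*}[Theorem \ref{space-result}]
Fix $t>0$. Under \eqref{data}, the space $\R^n$ with the metric $n|\cdot|$ and the image of $\mu_n$ under $u_{\lfloor tn\rfloor}$ converges in law, in the Gromov--Prokhorov topology, to a random metric measure space whose law depends only on $t$.
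\end{theo*}

Let us explain why these statements do not follow from a limit theorem for finitely many inputs. Such a theorem identifies the limit $\Lambda_k(t)$ of each rescaled eigenvalue and the limit $T(t)$ of their sum. However, part of the sum could be lost in a growing number of vanishing eigenvalues. We call the difference $T(t)-\sum_k\Lambda_k(t)$ the \emph{dust}. It is a real possibility: as $t\to0$ the inputs form a regular simplex, and $\Lambda(t)/T(t)$ tends to the zero sequence. We prove that nevertheless
\begin{equation}\label{nodust-intro}
\P\Big(\sum_{k\geq1}\Lambda_k(t)=T(t)\ \text{ for all } t>0\Big)=1.
\end{equation}
Properties of this type were established by Ethier \cite{Eth14} for Petrov's diffusion on the Kingman simplex and by Korotkikh \cite{K24} for diffusions on the Thoma simplex. Both proofs use a reversible measure, which we do not have. In \cite{K24} logarithms of Laplace transforms serve as smooth substitutes for the ranked coordinates. We use a function of the same kind to detect the dust, namely
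$$
\log\det(I+\Sigma/\eta)=-2\log\E\, e^{-|g|^2/2\eta},\qquad \eta\to0,
$$
where $g$ is a centered Gaussian vector with covariance $\Sigma$. Its It\^o correction dominates its quadratic variation uniformly in the number of inputs, and this gives \eqref{nodust-intro} together with the upper bound on $\Lambda_k$.

\subsection{Notation and layout of the paper} For a nonnegative definite operator $\Sigma$ of finite rank, $\lambda(\Sigma)=(\lambda_1(\Sigma)\geq\lambda_2(\Sigma)\geq\dots)$ is its spectrum completed by zeros. The trace norm of a matrix is $\|\cdot\|_1$. The letters $C,c$ denote positive constants which may change between lines and may depend on a fixed interval $[a,b]\subset(0,\infty)$. They never depend on $n$ or on the inputs. They depend on $m$ only in Sections \ref{layer-sect} and \ref{conv-sect} and in the proof of Proposition \ref{unique}.

Sequences indexed by layers are regarded as step functions of $t=\ell/n$. The sign $\Rightarrow$ means convergence in law in the Skorokhod space over every interval $[a,b]\subset(0,\infty)$. All our limit processes are continuous.

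Section \ref{background-sect} collects deterministic facts about distance matrices. In Section \ref{finite-sect} we treat a fixed number of inputs, and in Section \ref{process-sect} we construct $\Lambda$ and $T$. Section \ref{upper-sect} proves \eqref{nodust-intro} and the upper bound, while Section \ref{lower-sect} proves the lower bound. In Section \ref{kernel-sect} we return to the network and finish the proofs of the two convergence theorems. Section \ref{question-sect} states a remaining question.

\section{Background on distance matrices and covariance spectra}\label{background-sect}

Here we fix the space in which spectra live and prove two estimates for the kernel $|y-y'|^3$. The matrix inequalities of Hoffman--Wielandt, Lidskii, Weyl and Ky Fan used below can be found in \cite{Bh97}.

Let
$$
\calC=\Big\{\s=(\lambda,\tau)\ \Big|\ \lambda_1\geq\lambda_2\geq\dots\geq0,\ \sum_k\lambda_k\leq\tau\Big\}
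$$
be the cone over the Kingman simplex. It is a closed subset of $\ell^2\times\R$, which we equip with the norm $\|\s\|=\|\lambda\|_{\ell^2}+|\tau|$. Put
$$
\tail_k(\s)=\tau-\lambda_1-\dots-\lambda_k,\qquad \dust(\s)=\lim_{k\to\infty}\tail_k(\s).
$$
The functions $\tail_k$ are continuous on $\calC$, but $\dust$ is not.

Let $y$ be a bounded measurable map from a probability space with measure $\mu$ to a Euclidean space. Define
\begin{equation}\label{cov}
D(x,x')=|y(x)-y(x')|^2,\qquad \Sigma=\frac12\iint\big(y(x)-y(x')\big)\big(y(x)-y(x')\big)^\top\mu(dx)\mu(dx').
\end{equation}
Thus $\Sigma$ is the covariance matrix of $y$. We write $\s[y]=(\lambda(\Sigma),\tr\Sigma)\in\calC$. By Ky Fan's principle, $\tail_k(\s[y])$ is the minimal mean squared distance from $y$ to an affine subspace of dimension at most $k$.

\begin{lem}\label{sampling}
(i) For two maps $y,y'$ on the same probability space, $\|\s[y]-\s[y']\|\leq\|D-D'\|_{L^2(\mu\otimes\mu)}$.

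(ii) Let $x^1,\dots,x^m$ be independent with law $\mu$, and let $y^{(m)}$ be the map $\alpha\mapsto y(x^\alpha)$ on $\{1,\dots,m\}$ with the uniform measure. Then $\E\|\s[y^{(m)}]-\s[y]\|\leq4m^{-1/2}\|D\|_{L^2(\mu\otimes\mu)}$.
\end{lem}
\begin{proof}
We may assume that the maps have mean zero. Let $P$ be the orthogonal projection of $L^2(\mu)$ onto the functions of mean zero. The integral operator $-\frac12PDP$ has the kernel $\langle y(x),y(x')\rangle$, so its spectrum is $\lambda(\Sigma)$. Also $\tr\Sigma=\frac12\iint D$. Now (i) follows from the Hoffman--Wielandt inequality.

For (ii), the difference of the two covariance matrices is
$$
\frac1m\sum_\alpha\big(y(x^\alpha)y(x^\alpha)^\top-\Sigma\big)-\bar y\bar y^\top,
$$
where $\bar y$ is the sample mean. For each of the two terms, both the Hilbert--Schmidt norm and the absolute value of the trace have expectation at most $m^{-1/2}(\int|y|^4d\mu)^{1/2}$. Finally $|y(x)|^2\leq\int D(x,x')\mu(dx')$, so $\int|y|^4d\mu\leq\|D\|^2_{L^2}$.
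\end{proof}

Now let $y_1,\dots,y_m$ be points with $\sum_\alpha y_\alpha=0$. We call $D_{\alpha\beta}=|y_\alpha-y_\beta|^2$ a \emph{Euclidean distance matrix}. Powers and exponentials of $D$ are always taken entrywise. Let $P$ be the orthogonal projection of $\R^m$ onto $\one^\perp$, where $\one=(1,\dots,1)$, and set
\begin{equation}\label{VQw}
V=-\tfrac12PDP,\qquad Q=PD^{3/2}P,\qquad w=\frac1{m^2}\sum_{\alpha,\beta}(1+D_{\alpha\beta})^4.
\end{equation}
We regard $V$ and $Q$ as operators on the $(m-1)$-dimensional space $\one^\perp$. The matrix $V$ is the Gram matrix of the points, so $\s[y]=(\lambda(V/m),\tr V/m)$. The matrix $Q$ will describe the effect of the nonlinearity. It need not be nonnegative definite, and we estimate it by means of the formula
\begin{equation}\label{mixture}
x^{3/2}=c_0\int_0^\infty(e^{-sx}-1+sx)s^{-5/2}ds,\qquad c_0=\frac{3}{4\sqrt\pi}.
\end{equation}
Representations of this kind are a standard tool for interpolation matrices, see \cite{Mic86}, \cite{NW91}. We need bounds which are free of the dimension.

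\begin{lem}\label{cubic}
(i) $\|Q\|_1\leq Cmw$ with an absolute constant $C$.

(ii) Let $H\geq\max(2,\log2m)$ and suppose that $H^{-1}\leq D_{\alpha\beta}\leq H$ for all $\alpha\neq\beta$. Then, as quadratic forms on $\one^\perp$,
$$
Q\geq c_0\big(\tfrac16H^{-3}I-100\,mH^8V\big).
$$
\end{lem}
\begin{proof}
Both parts use the inequality $|y_\alpha|^2\leq\frac1m\sum_\beta D_{\alpha\beta}$ and the expansion
\begin{equation}\label{gauss}
e^{-sD_{\alpha\beta}}=\sum_{j\geq0}\frac{(2s)^j}{j!}\,e^{-s|y_\alpha|^2}e^{-s|y_\beta|^2}\langle y_\alpha,y_\beta\rangle^j,
\end{equation}
in which every term is a nonnegative definite matrix.

(i) By Jensen's inequality $\sum_\alpha(1+|y_\alpha|^2)^4\leq mw$. For $s\geq1$ the matrix
$$
P(e^{-sD}-\one\one^\top+sD)P=Pe^{-sD}P-2sV
$$
has trace norm at most $m+2s\tr V\leq2smw$. For $s\leq1$ we use
$$
e^{-sD_{\alpha\beta}}-1+sD_{\alpha\beta}=\int_0^s(s-r)D_{\alpha\beta}^2e^{-rD_{\alpha\beta}}dr.
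$$
The number $D_{\alpha\beta}$ is the scalar product of the vectors $(|y_\alpha|^2,1,\sqrt2y_\alpha)$ and $(1,|y_\beta|^2,-\sqrt2y_\beta)$, whose lengths are $1+|y_\alpha|^2$ and $1+|y_\beta|^2$. By \eqref{gauss}, $e^{-rD}$ is a Gram matrix of unit vectors. Taking tensor products, we get $D_{\alpha\beta}^2e^{-rD_{\alpha\beta}}=\langle p_\alpha,q_\beta\rangle$ with $|p_\alpha|=|q_\alpha|=(1+|y_\alpha|^2)^2$. The trace norm of such a matrix is at most $(\sum|p_\alpha|^2)^{1/2}(\sum|q_\beta|^2)^{1/2}\leq mw$. So for $s\leq1$ we have the bound $s^2mw/2$. Both bounds are integrable in \eqref{mixture}.

(ii) Take a unit vector $v\perp\one$ and put $\omega=\langle v,Vv\rangle=|\sum v_\alpha y_\alpha|^2$. By \eqref{mixture},
$$
\langle v,Qv\rangle=c_0\int_0^\infty q(s)s^{-5/2}ds,\qquad q(s)=\langle v,e^{-sD}v\rangle-2s\omega.
$$
If $s\geq H^2$, the off-diagonal entries of $e^{-sD}$ are at most $e^{-H}\leq\frac1{2m}$. Hence $q(s)\geq\frac12-2s\omega$, and
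$$
\int_{H^2}^\infty q(s)s^{-5/2}ds\geq\tfrac13H^{-3}-4\omega H^{-1}.
$$
If $s\leq H^2$, we keep only the term $j=1$ in \eqref{gauss}. Since $|y_\alpha|^2\leq H$, the vector $\sum v_\alpha e^{-s|y_\alpha|^2}y_\alpha$ differs from $\sum v_\alpha y_\alpha$ by at most $s\sqrt mH^{3/2}$. This gives $q(s)\geq-4s^2\sqrt{m\omega}\,H^{3/2}$, and
$$
\int_0^{H^2}q(s)s^{-5/2}ds\geq-8\sqrt{m\omega}\,H^{5/2}\geq-\tfrac16H^{-3}-96\,mH^8\omega.
$$
Adding the two integrals proves the claim.
\end{proof}

\section{Processes for finitely many inputs}\label{finite-sect}

In this section the number of inputs $m\geq2$ is fixed. We define a diffusion on Euclidean distance matrices which enters from infinity, and we show that it is the limit of the network. For $m=2$ this is the regime considered in \cite{JN24}, \cite{LN24}.

\subsection{The $m$-point process} The letters $e=\{\alpha,\beta\}$ and $f=\{\alpha',\beta'\}$ denote pairs of distinct indices. For distinct points $y_1,\dots,y_m$, the squared cosine of the angle between $y_\alpha-y_\beta$ and $y_{\alpha'}-y_{\beta'}$ is
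$$
r_{ef}^2=\frac{(D_{\alpha\beta'}+D_{\beta\alpha'}-D_{\alpha\alpha'}-D_{\beta\beta'})^2}{4D_eD_f}.
$$
Put $\kappa=\frac1{3\pi}$. An \emph{$m$-point process} is a continuous process $(R_e(t))_{t\geq0}$ with the following properties:
\begin{itemize}
\item $R_e(0)=0$, and for $t>0$ all $R_e(t)$ are positive and the numbers $D_e(t)=R_e(t)^{-2}$ form a Euclidean distance matrix;
\item there are continuous local martingales $N_e$ such that
\begin{equation}\label{Rsde}
dR_e=(\kappa+2R_e)\,dt+dN_e,\qquad d\langle N_e,N_f\rangle=(1+r_{ef}^2)R_eR_f\,dt.
\end{equation}
\end{itemize}
Existence will be obtained in Proposition \ref{finite-conv}. We first derive some consequences of the definition.

\begin{lem}\label{explicit}
For each pair $e$ there is a standard Brownian motion $B$ such that
\begin{equation}\label{expfun}
R_e(t)=\kappa\int_0^te^{\sqrt2(B_t-B_s)+t-s}\,ds.
\end{equation}
Consequently, as $t\to0$ we have $R_e(t)/(\kappa t)=1+O(t^{1/3})$ a.s. and $t^2D_e(t)\to\kappa^{-2}$ in $L^2$. Moreover, for $H\geq2$
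\begin{equation}\label{lognormal}
\P\big(H^{-1}<D_e(t)<H\ \text{ for all }t\in[a,b]\big)\geq1-Ce^{-c\log^2H}.
\end{equation}
\end{lem}
\begin{proof}
Since $r_{ee}^2=1$, the process $B=\int(\sqrt2R_e)^{-1}dN_e$ is a Brownian motion, and $dR_e=(\kappa+2R_e)dt+\sqrt2R_e\,dB$. The solution of this linear equation is \eqref{expfun}. It satisfies
$$
\big|\log\big(R_e(t)/\kappa t\big)\big|\leq t+2\sqrt2\sup_{s\leq t}|B_s|,
$$
which implies the remaining claims.
\end{proof}

By It\^o's formula, $D_e$ has the drift $2D_e-2\kappa D_e^{3/2}$, and $d\langle D_e,D_f\rangle=4(1+r_{ef}^2)D_eD_f\,dt$. Let $v_e$ be the difference of the basis vectors of $\R^m$ with indices $\alpha$ and $\beta$. Then $D_e=\langle v_e,Vv_e\rangle$ and $r_{ef}^2D_eD_f=\langle v_e,Vv_f\rangle^2$. The matrices $v_ev_e^\top$ form a basis of the symmetric operators on $\one^\perp$. So, in the notation \eqref{VQw}, for $t>0$ we have
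\begin{equation}\label{Vsde}
dV=(2V+\kappa Q)\,dt+dM,\qquad d\langle\tr GM,\tr G'M\rangle=4\big(\tr(GVG'V)+\tr(GV)\tr(G'V)\big)dt,
\end{equation}
where $M$ is a local martingale and $G,G'$ are arbitrary symmetric operators. In an orthonormal basis of $\one^\perp$ this says that $d\langle V_{ij},V_{kl}\rangle=(2V_{ik}V_{jl}+2V_{il}V_{jk}+4V_{ij}V_{kl})dt$. Therefore It\^o corrections can be computed by the rule
\begin{equation}\label{rule}
dV\,G\,dV=\big(6VGV+2\tr(GV)V\big)dt.
\end{equation}

\begin{lem}\label{inverse}
Almost surely $V(t)$ is invertible on $\one^\perp$ for all $t>0$. The process $S=\tr V^{-1}$ satisfies $d\langle S\rangle\leq8S^2dt$. Whenever $D(t)$ satisfies the assumptions of Lemma \ref{cubic}(ii), the drift of $S$ is at most
$$
S\big(C_1mH^8-c_1m^{-1}H^{-3}S\big),
$$
where $C_1,c_1$ are absolute constants.
\end{lem}
\begin{proof}
While $V$ is invertible, \eqref{Vsde} and \eqref{rule} show that the drift of $S$ equals
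$$
-2S-\kappa\tr(V^{-1}QV^{-1})+\big(6+2(m-1)\big)S,
$$
and that $d\langle S\rangle=4(\tr V^{-2}+S^2)dt\leq8S^2dt$. The bound on the drift follows from Lemma \ref{cubic}(ii) and the inequality $\tr V^{-2}\geq S^2/m$.

By Lemma \ref{explicit}, $t^2V(t)\to\frac12\kappa^{-2}I$ as $t\to0$, so $V(t)$ is invertible for all small $t>0$. Start from a time $a>0$, on the event that $V(a)$ is invertible, and stop when some $D_e$ leaves $(H^{-1},H)$. Up to the first time when $V$ degenerates, $e^{-C_1mH^8t}S(t)$ is a nonnegative local supermartingale. Hence it cannot tend to infinity, and $V$ does not degenerate. It remains to let $H\to\infty$ and $a\to0$.
\end{proof}

\begin{prop}\label{unique}
The law of an $m$-point process is unique.
\end{prop}
\begin{proof}
Put $Z_e(t)=R_e(t)/(\kappa t)$ and $Z_e(0)=1$. Let $\calO$ be the open set of positive vectors $(z_e)$ such that $(z_e^{-2})$ is the distance matrix of $m$ affinely independent points. By Lemmas \ref{explicit} and \ref{inverse}, $Z$ is a continuous $\calO$-valued process on $[0,\infty)$.

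The matrix $\big((1+r_{ef}^2)z_ez_f\big)_{e,f}$ is a smooth function on $\calO$. It is positive definite by \eqref{Vsde}, because $\tr(GVGV)>0$ when $V$ is positive definite and $G\neq0$. So its square root $\sigma(z)$ is invertible and locally Lipschitz. By \eqref{Rsde} there is a multidimensional Brownian motion $B$ such that
$$
dZ_e=\Big(\frac{1-Z_e}t+2Z_e\Big)dt+\big(\sigma(Z)\,dB\big)_e.
$$
The drift is integrable at $0$ by Lemma \ref{explicit}.

Let $Z,Z'$ be two continuous $\calO$-valued solutions driven by the same $B$, with all coordinates equal to $1$ at time $0$. Let $\varphi(t)$ be the expectation of $|Z-Z'|^2$ at time $t$, where both processes are stopped when one of them leaves a given compact neighborhood of the starting point in $\calO$. The singular term contributes $-2|Z-Z'|^2/t\leq0$ to It\^o's formula. Hence $\varphi(t)\leq\varphi(\varepsilon)+C\int_\varepsilon^t\varphi(s)ds$ for $0<\varepsilon<t$. Letting $\varepsilon\to0$ and applying Gronwall's lemma gives $\varphi=0$. This is pathwise uniqueness, and the Yamada--Watanabe theorem \cite[Section 5.3]{KS91} yields uniqueness in law.
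\end{proof}

\subsection{One layer of the network}\label{layer-sect} It is convenient to define the directions $u_\ell$ also when $h_\ell$ vanishes. For a unit vector $x$ put $u_0(x)=x$, and let $u_\ell(x)$ be the unit vector proportional to $(W_\ell u_{\ell-1}(x))_+$. If the latter is zero, let $u_\ell(x)$ be the first basis vector. In all cases
\begin{equation}\label{polar}
h_\ell(x)=\sqrt{\varrho_\ell(x)}\,u_\ell(x),\qquad \varrho_\ell(x)=\prod_{j=1}^\ell\frac2n\big|(W_ju_{j-1}(x))_+\big|^2.
\end{equation}
For unit inputs $x^1,\dots,x^m$ define
$$
\delta_e(\ell)=|u_\ell(x^\alpha)-u_\ell(x^\beta)|^2,\qquad D^n_e(t)=n^2\delta_e(\lfloor tn\rfloor).
$$
By rotational invariance of the weights, $(\delta_e(\ell))_e$ is a Markov chain. The next lemma describes one step $\delta\to\delta'$ of this chain from a state with all $\delta_e>0$.

\begin{lem}\label{step}
There is a function $\gamma$ on $(0,4]$ with
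\begin{equation}\label{gamma}
\tfrac12\leq\gamma(\delta)\leq1-\tfrac1{2\pi}\sqrt\delta,\qquad \gamma(\delta)=1-2\kappa\sqrt\delta+O(\delta),
\end{equation}
and there is an event $\calG$ with $\P(\calG^c)\leq Ce^{-cn}$, such that the following holds. Put $X_e=\delta_e'/\delta_e$ on $\calG$ and $X_e=1$ otherwise. Then $\frac13\leq X_e\leq2$, and for any fixed $p\in\R$ and $q\geq1$
\begin{equation}\label{zeta}
X_e^p=\gamma(\delta_e)^p+\zeta_e,\qquad \E\zeta_e=O(n^{-1}),\qquad \|\zeta_e\|_{L^q}=O(n^{-1/2}),
\end{equation}
uniformly in the state. For $p=-\frac12$ we also have
\begin{equation}\label{coeff}
n\E\zeta_e=2+o(1),\qquad n\E\zeta_e\zeta_f=1+r_{ef}^2+o(1)
\end{equation}
as $n\to\infty$ and $\max_e\delta_e\to0$.
\end{lem}
\begin{proof}
Let $u^1,\dots,u^m$ be the current directions and let $g_i^\alpha=(Wu^\alpha)_i$. For $e=\{\alpha,\beta\}$ put $a_i=\sqrt2(g_i^\alpha)_+$ and $a_i'=\sqrt2(g_i^\beta)_+$, and consider four averages of independent identically distributed terms:
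\begin{equation}\label{averages}
A=\frac1n\sum_ia_i^2,\qquad A'=\frac1n\sum_ia_i'^2,\qquad \Xi=\frac1n\sum_i\frac{(a_i-a_i')^2}{\delta_e},\qquad \Delta=\frac1n\sum_i\frac{a_i^2-a_i'^2}{\sqrt{\delta_e}}.
\end{equation}
If $AA'>0$, then $\delta_e'=2-(A+A'-\delta_e\Xi)/\sqrt{AA'}$, that is,
\begin{equation}\label{ratio}
\frac{\delta_e'}{\delta_e}=\frac{1}{\sqrt{AA'}}\Big(\Xi-\frac{\Delta^2}{(\sqrt A+\sqrt{A'})^2}\Big).
\end{equation}
We have $\E A=\E A'=1$ and $\E\Delta=0$. Define $\gamma(\delta_e)=\E\Xi$. Let $\theta$ be the angle between $u^\alpha$ and $u^\beta$. The formula $\E a_ia_i'=(\sin\theta+(\pi-\theta)\cos\theta)/\pi$ from \cite{CS09} gives
$$
\gamma(\delta_e)=1-\frac1\pi\cdot\frac{\int_0^\theta s\sin s\,ds}{\int_0^\theta\sin s\,ds}.
$$
The ratio of the integrals lies in $[\theta/2,\pi/2]$ and equals $2\theta/3+O(\theta^3)$. Since $\sqrt{\delta_e}=2\sin(\theta/2)$, we get \eqref{gamma}.

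The variables $z_{e,i}=(g_i^\alpha-g_i^\beta)/\sqrt{\delta_e}$ are standard Gaussian. The terms of $\Xi$ and $\Delta$ are bounded in absolute value by $2z_{e,i}^2$ and $2|z_{e,i}|(|g_i^\alpha|+|g_i^\beta|)$. So all terms in \eqref{averages} have exponential tails, uniformly in the state. Let $\calG$ be the event that, for all pairs $e$, each of the four averages is within $\frac1{10}$ of its mean. Bernstein's inequality gives the bound on $\P(\calG^c)$. On $\calG$ the right-hand side of \eqref{ratio} lies in $[\frac13,2]$, and its $p$-th power is a smooth function of the averages with bounded derivatives. Expanding it to second order around the means proves \eqref{zeta}. The same expansion expresses $n\E\zeta_e$ and $n\E\zeta_e\zeta_f$, up to $O(n^{-1/2})$, through the covariances of single terms in \eqref{averages}.

It remains to find these covariances as $\max_e\delta_e\to0$. We drop the index $i$ and write $g=g^1$. The squared correlation of $z_e$ and $z_f$ is $r_{ef}^2$, and by passing to a subsequence we may assume that all these correlations converge. The correlation of $z_e$ and $g$ is $(\delta_{1\beta}-\delta_{1\alpha})/(2\sqrt{\delta_e})$, which tends to $0$ by the triangle inequality. So in the limit $g$ is independent of $(z_e)$, and the terms of $(A,A',\Xi,\Delta)$ converge, jointly in $e$ and with all moments, to
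$$
\big(2g_+^2,\ 2g_+^2,\ 2z_e^2\one_{g>0},\ 4g_+z_e\big).
$$
In this limit we may identify $A$ with $A'$. Denoting deviations from the means by hats, we expand \eqref{ratio} as
$$
1+(\hat\Xi-\hat A)+\big(\hat A^2-\hat\Xi\hat A-\tfrac14\Delta^2\big)+\dots
$$
The mean of the quadratic part, multiplied by $n$, is $5-1-2=2$. The covariance of the linear parts for $e$ and $f$, multiplied by $n$, is
$$
4\,\E\big[\one_{g>0}(z_e^2-g^2)(z_f^2-g^2)\big]=4+4r_{ef}^2.
$$
Now \eqref{coeff} follows from $(1+x)^{-1/2}=1-\frac12x+\frac38x^2+O(x^3)$.
\end{proof}

\subsection{Convergence to the $m$-point process}\label{conv-sect} By the \emph{modified chain} we mean the Markov chain with transitions $\delta_e\mapsto\delta_eX_e$. It can be coupled with the true chain so that the two agree up to layer $bn$ with probability at least $1-Cne^{-cn}$.

\begin{lem}\label{apriori}
Fix $p\geq1$ and $0<a<b$, and let $n\geq2/a$. Uniformly over all pairs of unit inputs,
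$$
\E\,\delta_e(\ell)^p\leq C(\ell+1)^{-2p}\quad(\ell\leq bn),\qquad \E\sup_{t\in[a,b]}D^n_e(t)^p\leq C,
$$
and $\E|D^n_e(t)-D_e^n(s)|^4\leq C|t-s|^2$ for $s,t\in[a,b]\cap n^{-1}\mathbb Z$.
\end{lem}
\begin{proof}
For equal inputs there is nothing to prove. Since $\delta_e\leq4$ and the coupling fails with exponentially small probability, it suffices to treat the modified chain for two distinct inputs. We omit the index $e$. By \eqref{gamma} and \eqref{zeta},
\begin{equation}\label{lyap}
\E\big[\delta(\ell+1)^p\mid\delta(\ell)\big]\leq(1+C/n)\,\delta(\ell)^p-\tfrac1{2\pi}\delta(\ell)^{p+1/2}.
\end{equation}
By Jensen's inequality, $q_\ell=(1+C/n)^{-\ell}\E\,\delta(\ell)^p$ satisfies $q_{\ell+1}\leq q_\ell-cq_\ell^{1+1/(2p)}$. By convexity $q_\ell^{-1/(2p)}$ grows by at least $c/(2p)$ at each step, and the first bound follows.

Inequality \eqref{lyap} also shows that $(1+C/n)^{-\ell}\delta(\ell)^p$ is a supermartingale. Starting it at layer $\lfloor an\rfloor$, we get $\P(\sup_{[a,b]}D^n>x)\leq Cx^{-p}$. As $p$ is arbitrary, this gives the second bound.

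Finally, the increment of $D^n$ over one layer is $D^n(\gamma(\delta)-1)+D^n\zeta$, where $\zeta$ is taken from \eqref{zeta} with exponent $1$. Its conditional mean is $O\big(n^{-1}(D^n+(D^n)^{3/2})\big)$, and the remainder is a martingale difference with $L^4$-norm $O(n^{-1/2})$. Burkholder's inequality gives the last bound.
\end{proof}

\begin{prop}\label{finite-conv}
An $m$-point process exists. If the unit inputs $x^1,\dots,x^m$, which may depend on $n$, satisfy $n|x^\alpha-x^\beta|\to\infty$ for all $\alpha\neq\beta$, then $(D^n_e)_e\Rightarrow(D_e)_e$.
\end{prop}
\begin{proof}
We again use the modified chain, and put $R_e^n=1/(n\sqrt{\delta_e})$. By assumption its initial value tends to $0$. By Lemma \ref{step} with $p=-\frac12$, its increment over one layer is
\begin{equation}\label{Rstep}
\frac{\kappa+O(\sqrt{\delta_e})}n+R_e^n\zeta_e.
\end{equation}
The same lemma shows that, for $q\geq1$, the increment of $(R^n_e)^q$ has conditional mean at most $Cn^{-1}(1+(R_e^n)^q)$. Hence all moments of $R^n_e$ are bounded on $[0,b]$. By Burkholder's inequality, $\E|R^n_e(t)-R^n_e(s)|^4\leq C|t-s|^2$ for $s,t\in[0,b]\cap n^{-1}\mathbb Z$. So the processes $(R_e^n)_e$ are tight on every interval $[0,b]$, and each subsequential limit $(R_e)_e$ is continuous and starts at $0$.

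By the second bound in Lemma \ref{apriori}, the limit is positive for $t>0$. The matrix $(R_e^{-2})$ is Euclidean because this property is closed. The same bound shows that $\max_e\delta_e\to0$ in probability, uniformly over the layers between $an$ and $bn$. On these layers, by \eqref{coeff}, the conditional means and covariances of the increments \eqref{Rstep}, multiplied by $n$, differ from
$$
\kappa+2R_e^n\qquad\text{and}\qquad(1+r_{ef}^2)R_e^nR_f^n
$$
by terms tending to $0$ in probability. These expressions are continuous functions of positive arguments, and all quantities involved are bounded by $C(1+\max_e(R_e^n)^2)$. The moment bounds thus allow us to pass to the limit in the martingale identities. We get \eqref{Rsde} on $[a,b]$, and then on $[0,b]$ by letting $a\to0$.

So every subsequential limit is an $m$-point process. This proves existence, and Proposition \ref{unique} gives convergence.
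\end{proof}

\section{The processes $\Lambda$ and $T$}\label{process-sect}

We now let the number of inputs grow. The limit in Proposition \ref{finite-conv} does not depend on the inputs. Hence the laws of the $m$-point processes are consistent in $m$ and invariant under permutations, and we can realize them as corners of one exchangeable array $(D_{\alpha\beta}(t))_{\alpha,\beta\geq1}$. Let $V^{(m)}(t)$ be the matrix \eqref{VQw} built from the first $m$ indices, and put
$$
\s^{(m)}(t)=\big(\lambda(V^{(m)}(t)/m),\ \tr V^{(m)}(t)/m\big)\in\calC.
$$
On the side of the network, let $\s_n(t)=\s[nu_{\lfloor tn\rfloor}]$, computed with respect to $\mu_n$.

\begin{prop}\label{l2conv}
There is a continuous $\calC$-valued process $\s(t)=(\Lambda(t),T(t))$, $t>0$, such that $\E\sup_{[a,b]}\|\s^{(m)}-\s\|\to0$ for all $0<a<b$. Under \eqref{data} we have $\s_n\Rightarrow\s$.
\end{prop}
\begin{proof}
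Take data satisfying \eqref{data}. Let $x^1,x^2,\dots$ be independent samples from $\mu_n$, independent of the weights, and let $\s_n^{(m)}(t)$ be the analogue of $\s_n(t)$ for the first $m$ samples. By \eqref{data} we can apply Proposition \ref{finite-conv} conditionally on the samples. This gives $\s_n^{(m)}\Rightarrow\s^{(m)}$, jointly for any finite set of values of $m$.

By Lemma \ref{sampling}(i), Lemma \ref{apriori} and Jensen's inequality, the increments of both $\s_n$ and $\s_n^{(m)}$ between times $s,t\in[a/2,b]\cap n^{-1}\mathbb Z$ have fourth moment at most $C|t-s|^2$, with $C$ independent of $m$. By Kolmogorov's criterion, their moduli of continuity on $[a,b]$ at scale $\varepsilon$ have expectation at most $C(\varepsilon+n^{-1})^{1/8}$. We apply Lemma \ref{sampling}(ii), conditionally on the weights, at the points of a grid of mesh $\varepsilon$ and obtain
$$
\E\sup_{[a,b]}\|\s_n^{(m)}-\s_n\|\leq C(\varepsilon+n^{-1})^{1/8}+C\varepsilon^{-1}m^{-1/2}.
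$$
With $\varepsilon=m^{-1/4}$ this becomes
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E\sup_{[a,b]}\|\s_n^{(m)}-\s_n\|\leq Cm^{-1/32}.
\end{equation}
By Fatou's lemma, $\E\sup_{[a,b]}\|\s^{(m)}-\s^{(m')}\|\leq Cm^{-1/32}$ for $m'\geq m$. So $\s^{(m)}$ converges to a continuous process $\s$, whose definition does not involve the data. The convergence $\s_n\Rightarrow\s$ follows from \eqref{approx} and \cite[Theorem 3.2]{Bil99}.
\end{proof}

Two properties of $\s$ can be read off at once. First, $\E T(t)=\frac12\E D_{12}(t)$, so by \eqref{expfun}
$$
\E T(t)=\frac{9\pi^2}2\,\E\Big(\int_0^te^{\sqrt2B_s+s}ds\Big)^{-2}.
$$
Second, we can use Lemma \ref{sampling}(i) to compare $t^2D(t)$ with the regular simplex of side $\kappa^{-1}$. Letting $m\to\infty$ and using Lemma \ref{explicit}, we get
$$
\E\big\|t^2\s(t)-(0,9\pi^2/2)\big\|\leq\big\|t^2D_{12}(t)-\kappa^{-2}\big\|_{L^2}\to0,\qquad t\to0.
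$$
In this sense the process starts from pure dust.

\section{The process $\s$ has no dust at positive times}\label{upper-sect}

In this section we prove \eqref{nodust-intro} and the upper bound on the eigenvalues. For $\eta>0$ define a function on $\calC$ by
\begin{equation}\label{Fdef}
F_\eta(\s)=\frac\tau\eta+\sum_k\Big(\log\Big(1+\frac{\lambda_k}\eta\Big)-\frac{\lambda_k}\eta\Big)=\frac{\dust(\s)}\eta+\sum_k\log\Big(1+\frac{\lambda_k}\eta\Big).
\end{equation}
The first expression shows that $F_\eta$ is continuous on $\calC$. The second shows that it is at least of order $\eta^{-1}$ if dust is present. We will see that along our process it is at most of order $\eta^{-1/2}$, up to logarithms.

\begin{prop}\label{logdet}
Let $0<a<b$. There are constants $C,C_2\geq1$ such that for all $m\geq2$, $\eta\in(0,1)$ and $J\geq1$
$$
\P\Big(\sup_{t\in[a,b]}F_\eta(\s^{(m)}(t))>2F_*\Big)\leq\frac C{J^2}+\frac{CJ}\eta e^{-F_*/8},
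$$
where $F_*=2L\sqrt{C_2J/\eta}$ and $L=1+\log(1+J/\eta)$.
\end{prop}
\begin{proof}
Write $\Sigma=V^{(m)}/m$ and
$$
F=F_\eta(\s^{(m)})=\log\det(I+\Sigma/\eta),\qquad Y=\Sigma(\Sigma+\eta)^{-1},\qquad\calN=\tr Y.
$$
The covariation formulas in \eqref{Vsde} and \eqref{rule} are homogeneous, so they hold with $\Sigma$ in place of $V$. By It\^o's formula the drift of $F$ is
$$
\beta=2\calN+\frac\kappa m\tr\big((\Sigma+\eta)^{-1}Q\big)-3\tr Y^2-\calN^2,
$$
and $d\langle F\rangle=4(\tr Y^2+\calN^2)dt\leq8\calN^2dt$.

Let $\tau_J$ be the first time after $a/2$ at which the quantity $w$ from \eqref{VQw} is at least $J$. By Jensen's inequality and \eqref{lognormal}, $\E\sup_{[a/2,b]}w^2\leq C$ uniformly in $m$. Hence $\P(\tau_J\leq b)\leq CJ^{-2}$.

Consider times in $[a/2,\tau_J)$. There $\tr\Sigma\leq w\leq J$, and so $F\leq J/\eta$. The inequality
$$
\log(1+x)\leq\frac x{1+x}\big(1+\log(1+x)\big),\qquad x\geq0,
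$$
gives $F\leq L\calN$. By Lemma \ref{cubic}(i) the term containing $Q$ is at most $CJ/\eta$. Using $2\calN\leq4+\calN^2/4$, we arrive at the main estimate
\begin{equation}\label{key}
\beta+\frac1{16}\frac{d\langle F\rangle}{dt}\leq\frac{CJ}\eta+2\calN-\frac{\calN^2}2\leq\frac{C'J}\eta-\frac{F^2}{4L^2}.
\end{equation}

Put $C_2=1+C'+2/a$ and
$$
U(t)=\exp\Big(\frac18\Big(F(t)-F_*-\frac{2J}{a\eta}(a-t)_+\Big)\Big).
$$
On the event $\{\tau_J>a/2\}$ we have $U(a/2)\leq1$. By \eqref{key}, before $\tau_J$ the drift of $U$ is at most
$$
\frac U8\Big(\frac{C_2J}\eta-\frac{F^2}{4L^2}\Big).
$$
This is nonpositive if $F\geq F_*$. If $F<F_*$, then $U\leq1$. So the drift never exceeds $C_2J/\eta$, and optional stopping gives
$$
\P\Big(\tau_J>b,\ \sup_{[a/2,b]}U>e^{F_*/8}\Big)\leq\Big(1+\frac{C_2bJ}\eta\Big)e^{-F_*/8}.
$$
For $t\geq a$ the inequality $U(t)>e^{F_*/8}$ is equivalent to $F(t)>2F_*$, which finishes the proof.
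\end{proof}

\begin{theo}\label{upper-result}
Almost surely $\sum_k\Lambda_k(t)=T(t)$ for all $t>0$. For any $0<a<b$ there is a constant $C$ such that almost surely
$$
\sup_{t\in[a,b]}\Lambda_k(t)\leq Ck^{-2}\log^3k
$$
for all sufficiently large $k$.
\end{theo}
\begin{proof}
Since $F_\eta$ is continuous and the constants in Proposition \ref{logdet} do not depend on $m$, the same estimate holds for $\s$. Take $\eta=2^{-i}$ and $J=i$. Then $F_*$ is of order $2^{i/2}i^{3/2}$ and the probabilities are summable in $i$. By the Borel--Cantelli lemma and monotonicity in $\eta$, almost surely
\begin{equation}\label{Fbound}
\sup_{t\in[a,b]}F_\eta(\s(t))\leq C\eta^{-1/2}\log^{3/2}(1/\eta)
\end{equation}
for all sufficiently small $\eta$. Multiplying by $\eta$ and letting $\eta\to0$ in \eqref{Fdef}, we see that $\dust(\s(t))=0$ on $[a,b]$. Countably many such intervals cover $(0,\infty)$.

If $\Lambda_k(t)\geq\eta$, then $F_\eta(\s(t))\geq k\log2$. For $\eta=C'k^{-2}\log^3k$, with $C'$ and $k$ large enough, this contradicts \eqref{Fbound}.
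\end{proof}

\section{The lower bound for $\Lambda_k$}\label{lower-sect}

Here we use the second part of Lemma \ref{cubic}, which expresses the fact that the nonlinearity creates new directions. We first show that the $m$-point process stays far from degenerate configurations. Then we transfer this information to $\Lambda$ by subsampling.

\begin{prop}\label{invbound}
Let $0<a<b$. There is a constant $C$ such that for all $m\geq3$
$$
\P\Big(\sup_{t\in[a,b]}\tr V^{(m)}(t)^{-1}>m^2e^{C\sqrt{\log m}}\Big)\leq Cm^{-2}.
$$
\end{prop}
\begin{proof}
Let $H=\exp(C_3\sqrt{\log m})$, and let $\tau$ be the first time after $a/2$ at which one of the $\binom m2$ processes $D_e$ lies outside $(H^{-1},H)$. If $C_3$ is large, then $H\geq\max(2,\log2m)$, and $\P(\tau\leq b)\leq Cm^{-2}$ by \eqref{lognormal}.

With the constants of Lemma \ref{inverse}, set
$$
p=\lceil5\log m\rceil,\qquad\Gamma=C_1mH^8+4p,\qquad\theta=c_1m^{-1}H^{-3}.
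$$
Put $\phi=t-a/2$ and $U=(\phi^2S)^p$, where $S=\tr(V^{(m)})^{-1}$. Then $U(a/2)=0$. By Lemma \ref{inverse} and It\^o's formula, before $\tau$ the drift of $U$ is at most
$$
pU\big(2/\phi+\Gamma-\theta S\big).
$$
This is positive only when $S<(2/\phi+\Gamma)/\theta$, and in that case it does not exceed
$$
p\,\theta^{-p}\phi^{p-1}(2+\Gamma\phi)^{p+1}\leq p\,\theta^{-p}(C_4\Gamma)^{p+1},\qquad C_4=(1+b)(2+b).
$$
Optional stopping now gives
$$
\P\Big(\tau>b,\ \sup_{[a/2,b]}\phi^2S>eC_4\Gamma/\theta\Big)\leq b\,p\,C_4\Gamma e^{-p}\leq Cm^{-2}.
$$
It remains to note that $\phi\geq a/2$ on $[a,b]$ and that $\Gamma/\theta\leq Cm^2H^{11}$.
\end{proof}

\begin{theo}\label{lower-result}
For any $0<a<b$ there is a constant $C$ such that almost surely
$$
\inf_{t\in[a,b]}\Lambda_k(t)\geq k^{-2}e^{-C\sqrt{\log k}}
$$
for all sufficiently large $k$.
\end{theo}
\begin{proof}
Let $k\geq2$ and $m=2k+1$. The operator $V^{(m)}$ has $2k$ eigenvalues, and by the Cauchy--Schwarz inequality
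$$
\tail_k(\s^{(m)})=\frac1m\sum_{j=k+1}^{2k}\lambda_j(V^{(m)})\geq\frac{k^2}{m\tr(V^{(m)})^{-1}}.
$$
So Proposition \ref{invbound} provides a constant $C_5>0$ such that, with $x_k=k^{-1}e^{-C_5\sqrt{\log k}}$,
\begin{equation}\label{smalltail}
\P\Big(\inf_{[a,b]}\tail_k(\s^{(m)})<2x_k\Big)\leq Ck^{-2}.
\end{equation}

Now let $m'\geq m$ and condition on the $m'$-point process. Suppose that $\inf_{[a,b]}\tail_k(\s^{(m')})<x_k$. Then at some rational time $t_*\in[a,b]$ the $m'$ points have mean squared distance less than $x_k$ from an affine subspace of dimension at most $k$. Choose $m$ of the $m'$ indices uniformly at random. By Markov's inequality, with conditional probability at least $\frac12$ the chosen points have mean squared distance less than $2x_k$ from the same subspace. In that case their own $\tail_k$ at time $t_*$ is less than $2x_k$. By exchangeability the chosen points form an $m$-point process, so \eqref{smalltail} yields
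$$
\P\Big(\inf_{[a,b]}\tail_k(\s^{(m')})<x_k\Big)\leq2Ck^{-2}.
$$
Since $\tail_k$ is continuous, we can let $m'\to\infty$. By the Borel--Cantelli lemma and the absence of dust, almost surely
$$
\sum_{j>k}\Lambda_j(t)\geq x_k\qquad\text{for all $t\in[a,b]$ and all large $k$.}
$$

Put $k'=\lceil ke^{2C_5\sqrt{\log k}}\rceil$. By Theorem \ref{upper-result}, for large $k$ we have $\sum_{j>k'}\Lambda_j(t)\leq C(\log k')^3/k'\leq x_k/2$. Therefore
$$
k'\Lambda_k(t)\geq\sum_{k<j\leq k'}\Lambda_j(t)\geq x_k/2,
$$
which is the required bound.
\end{proof}

\section{Convergence of the kernel and of the representation}\label{kernel-sect}

We return to the network. Proposition \ref{l2conv} concerns the centered covariance of the directions $u_\ell$, in the $\ell^2$ topology. To reach $K_\ell$ we have to strengthen the topology, restore the lengths of the vectors $h_\ell$, and remove the centering.

\subsection{The conjugate kernel} We first check that the squared length $\varrho_\ell(x)$ from \eqref{polar} hardly depends on $x$. Note that $\tr K_\ell=\int\varrho_\ell\,d\mu_n$.

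\begin{lem}\label{lengths}
With probability tending to one, $\tr K_\ell>0$ for all $\ell\leq bn$. The densities $\psi_\ell=\varrho_\ell/\tr K_\ell$ satisfy $\max_{\ell\leq bn}\|\psi_\ell-1\|_{L^2(\mu_n)}\to0$ in probability.
\end{lem}
\begin{proof}
Take unit inputs $x,x'$, and write $\varrho_\ell,\varrho_\ell'$ for their squared lengths. In the notation \eqref{averages}, one layer multiplies them by $A$ and $A'$. Conditionally on the previous layers, these factors have mean $1$ and
$$
\E(A-1)^2=5/n,\qquad\E(A-A')^2\leq C\delta(\ell)/n,\qquad\E A'^4\leq1+C/n.
$$
So $\varrho_\ell-\varrho_\ell'$ is a martingale with increments $(\varrho_\ell-\varrho'_\ell)(A-1)+\varrho_\ell'(A-A')$, and $\E\varrho_\ell'^4\leq C$ for $\ell\leq bn$. By the Cauchy--Schwarz inequality and Lemma \ref{apriori}, $\E[\varrho_\ell'^2\delta(\ell)]\leq C(\ell+1)^{-2}$. Hence
$$
\E(\varrho_{\ell+1}-\varrho'_{\ell+1})^2\leq\Big(1+\frac{10}n\Big)\E(\varrho_\ell-\varrho_\ell')^2+\frac C{n(\ell+1)^2}.
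$$
Iterating and applying Doob's inequality, we get $\E\max_{\ell\leq bn}(\varrho_\ell-\varrho_\ell')^2\leq C/n$. Now fix $x'$ and integrate over $x$. We see that $\max_{\ell\leq bn}\|\varrho_\ell-\varrho_\ell'\|_{L^2(\mu_n)}\to0$ in probability.

It remains to show that $\min_{\ell\leq bn}\varrho_\ell'$ is bounded away from zero in probability. The factors $A'$ of different layers are independent and identically distributed. With probability tending to one they all lie in $[0.9,1.1]$. After truncation to this interval their logarithms have mean and variance $O(1/n)$, so Kolmogorov's maximal inequality applies.
\end{proof}

\begin{theo}\label{kernel-result}
The process $\Lambda$ is almost surely continuous in $\ell^1$. Under \eqref{data},
$$
\frac{n^2}{\lambda_1(K_{\lfloor tn\rfloor})}\big(\lambda_{k+1}(K_{\lfloor tn\rfloor})\big)_{k\geq1}\Rightarrow\Lambda(t)
$$
as $\ell^1$-valued processes. The left-hand side may be defined arbitrarily when $K_{\lfloor tn\rfloor}=0$.
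\end{theo}
\begin{proof}
For any two points $\s=(\lambda,\tau)$ and $\s'=(\lambda',\tau')$ of $\calC$ and any $k$,
$$
\|\lambda-\lambda'\|_{\ell^1}\leq2\sum_{j\leq k}|\lambda_j-\lambda_j'|+|\tau-\tau'|+2\tail_k(\s).
$$
So the map $\s\mapsto\lambda\in\ell^1$ is continuous on the set of points without dust. The processes $\s_n$ take values in this set, and so does $\s$ by Theorem \ref{upper-result}. Hence $\Lambda$ is continuous in $\ell^1$, and Proposition \ref{l2conv} gives
\begin{equation}\label{l1conv}
n^2\lambda(\Sigma_{\lfloor tn\rfloor})\Rightarrow\Lambda(t)\qquad\text{in }\ell^1,
\end{equation}
where $\Sigma_\ell$ is the covariance matrix of $u_\ell$ under $\mu_n$.

In the rest of the proof all estimates hold in probability, uniformly in $\ell=\lfloor tn\rfloor$ with $t\in[a,b]$. Write $\delta(x,x')=|u_\ell(x)-u_\ell(x')|^2$. By Lemma \ref{apriori}, $\|\delta\|_{L^4(\mu_n\otimes\mu_n)}=O(n^{-2})$. Let $\bar u$ and $\Sigma'$ be the mean and the covariance matrix of $u_\ell$ under the probability measure $\nu=\psi_\ell\mu_n$. By \eqref{cov} and Lemma \ref{lengths},
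$$
\|\Sigma'-\Sigma_\ell\|_1\leq\tfrac12\|\delta\|_{L^2}\,\|\psi_\ell\otimes\psi_\ell-1\|_{L^2}=o(n^{-2}).
$$
By Lidskii's inequality we may therefore replace $\Sigma_\ell$ by $\Sigma'$ in \eqref{l1conv}.

The normalized kernel $\hat K=K_\ell/\tr K_\ell$ equals $\bar u\bar u^\top+\Sigma'$. Weyl's inequality gives $\lambda_{k+1}(\hat K)\leq\lambda_k(\Sigma')$ for all $k$. Since $\tr\hat K=1$ and $\tr\Sigma'=1-|\bar u|^2$, it follows that
$$
\sum_{k\geq1}\big|\lambda_k(\Sigma')-\lambda_{k+1}(\hat K)\big|=\lambda_1(\hat K)-|\bar u|^2.
$$
Moreover, $|\bar u|^2=\iint(1-\delta/2)\,d\nu\,d\nu$ and $\lambda_1(\hat K)^2\leq\tr\hat K^2=\iint(1-\delta/2)^2d\nu\,d\nu$. Hence
$$
\lambda_1(\hat K)^2-|\bar u|^4\leq\frac14\iint\delta^2d\nu\,d\nu\leq\frac14\|\delta\|_{L^4}^2\|\psi_\ell\|_{L^2}^2=O(n^{-4}).
$$
As $|\bar u|^2=1-O(n^{-2})$, we conclude that $\lambda_1(\hat K)\to1$ and $\lambda_1(\hat K)-|\bar u|^2=O(n^{-4})$. Together with \eqref{l1conv} this proves the theorem.
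\end{proof}

\subsection{The metric measure space} We use two facts from \cite{GPW09}. The Gromov--Prokhorov metric on isomorphism classes of metric probability spaces is complete and separable. A tight sequence of random such spaces converges in law if, for every $m$, the distance matrix of $m$ independently sampled points converges in law, and the limits of these matrices determine the law of the limiting space.

\begin{theo}\label{space-result}
Fix $t>0$ and assume \eqref{data}. Let $\calX_n$ be the space $\R^n$ with the metric $n|\cdot|$ and the image of $\mu_n$ under $u_{\lfloor tn\rfloor}$. Then $\calX_n$ converges in law, in the Gromov--Prokhorov topology, to a random space $\calX(t)$. The distances between independent random points of $\calX(t)$ have the law of $\big(\sqrt{D_{\alpha\beta}(t)}\big)_{\alpha,\beta\geq1}$.
\end{theo}
\begin{proof}
The distance matrices converge by Proposition \ref{finite-conv}, so only tightness is needed. Let $\varepsilon>0$. By Theorem \ref{upper-result} and Proposition \ref{l2conv} there are $k$ and $J$ such that, for all large $n$, with probability at least $1-\varepsilon$ we have
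$$
\tail_k(\s_n(t))\leq\varepsilon^3,\qquad n^2\tr\Sigma_{\lfloor tn\rfloor}\leq J.
$$
On this event, by Markov's inequality, the measure of $\calX_n$ is within Prokhorov distance $\varepsilon$ of its projection onto an affine subspace of dimension at most $k$. The projection is isometric to a probability measure on $\R^k$ with second moment at most $J$. Such measures form a compact set, and so do the corresponding metric measure spaces. Thus $\calX_n$ lies within $\varepsilon$ of a fixed compact set with probability at least $1-\varepsilon$. In a complete separable metric space this implies tightness, see \cite[Theorem 3.2.2]{EK86}.
\end{proof}

\section{The correction to the power law}\label{question-sect}

Theorems \ref{upper-result} and \ref{lower-result} determine the exponent of $\Lambda_k(t)$, but they leave a subpolynomial factor undetermined.

\begin{quest*}
Does $k^2\Lambda_k(t)$ tend to zero as $k\to\infty$? If so, is $-\log(k^2\Lambda_k(t))$ of order $\sqrt{\log k}$?
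\end{quest*}

We do not know the answer, and we only indicate where the two bounds part. The proof of Proposition \ref{logdet} treats the whole trace norm of $Q$ as if it were deposited in directions with very small eigenvalues. The proof of Proposition \ref{invbound} uses only the part of $Q$ which lives below the smallest distance between $m$ sample points, and \eqref{lognormal} bounds this distance from below by $e^{-C\sqrt{\log m}}$. Closing the gap seems to require the decay of the eigenvalues of the kernel $|y-y'|^3$ on the space $\calX(t)$.

\end{document}
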